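\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\edg}{\mathrm{edg}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[Guarded second-order logic and two-coloured layers]
      {Guarded Second-Order Logic, Sparse Hypergraphs, and Two-Coloured Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Courcelle and Blumensath, quantification over sets of edges adds
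nothing to monadic second-order logic on $k$-sparse hypergraphs of bounded
rank, whatever their cardinality. We give a short and self-contained proof of
this theorem. The depth-first spanning trees of the earlier proofs are replaced
by a greedy partition into connected $2$-colourable sets. The same argument
covers finite, countable, and uncountable hypergraphs.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
In monadic second-order logic ($\MSO$) the set variables range over sets of
vertices. Guarded second-order logic ($\GSO$) also has variables for sets of
edges. In general it is the stronger logic: it can say, for instance, that a
finite graph is Hamiltonian, while $\MSO$ cannot.

The difference disappears if edges are scarce. Courcelle~\cite{Courcelle03}
stated that the two logics are equally expressive on countable $k$-sparse
hypergraphs of bounded rank (for finite graphs see
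also~\cite[Section~9.4]{CourcelleEngelfriet12}). Blumensath~\cite{Blumensath10}
repaired a faulty step in the proof and removed the restriction on the
cardinality. The precise result is that a single $\MSO$-interpretation with
monadic parameters produces the incidence structure of every such hypergraph.

The hard part of the proof is to define, in $\GSO$ with parameters, a linear
order on each edge of an \emph{arbitrary} hypergraph of bounded rank. Starting
with~\cite{Courcelle95}, this has been done by means of depth-first spanning
trees. Such trees are awkward for hypergraphs, and more so for uncountable ones.
In~\cite{Blumensath10} they have ordinal height, their vertices come in several
types, and each limit vertex is tied to its predecessors by an auxiliary
`priority tree', which has a transfinite definition of its own. All of this
structure then has to be encoded by parameters and recovered by formulae.

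We show that no trees are needed. We repeatedly remove from the hypergraph a
maximal connected set carrying a proper $2$-colouring. The colouring, two sets
of edges, and one reachability relation then suffice to cut every edge into two
smaller pieces, and an induction on the rank orders the edges. Nothing special
happens at limit stages. The remaining steps of the proof,
which~\cite{Blumensath10} takes in part from~\cite{Courcelle03}, are also given
in full. Apart from Zorn's Lemma we rely only on Hall's theorem and on the
colouring theorem of de~Bruijn and Erd\H os.

Several ingredients are borrowed. The overall plan is Courcelle's: orient the
hypergraph, order the resulting small neighbourhoods by treating them as edges
of a second hypergraph, and name each edge by a vertex and a number. The greedy
partition is due to Steiner, who used it for finite graphs~\cite{Steiner22} and
finite hypergraphs~\cite{Steiner24} to bound chromatic numbers in the absence of
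clique minors. Lemma~\ref{Lem: layers} is an adaptation of his construction. The
colouring argument in Lemma~\ref{Lem: envelopes} is of a familiar kind. It takes
the place of a homomorphism theorem of Ne\v set\v ril, Sopena, and
Vignal~\cite{NesetrilSopenaVignal97} and of a reorientation procedure used in
the earlier proofs. What appears to be new is the observation that Steiner's
partition yields definable edge orderings, and that it does so in every
cardinality.

The article is organised as follows. Section~\ref{Sect: sparse} fixes the
terminology and covers the edges of a sparse hypergraph by small definable sets.
In Section~\ref{Sect: layers}, where sparsity plays no role, we define edge
orderings. Section~\ref{Sect: GSO and MSO} combines the two results. The second
part of~\cite{Blumensath10}, on network flows, deals with a different problem
and is not considered here.

\section{Orientations of sparse hypergraphs}
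\label{Sect: sparse}

\noindent
We write $[n] := \{0,\dots,n-1\}$, and $c[X]$ for the image of a set~$X$ under
a function~$c$. A \emph{hypergraph} is a triple $\frakH = \langle V,E,I\rangle$
consisting of a set of vertices, a set of edges, and an incidence relation
$I \subseteq V \times E$. Both sets may have any cardinality. We treat an edge
like the set of its vertices and write $v \in e$, $e \subseteq X$, and so on,
although several edges may have the same vertices and an edge may be empty. If
distinct edges have distinct vertex sets, $\frakH$~is \emph{simple.}

A $\GSO$-formula is a monadic second-order formula over the two-sorted
\emph{incidence structure} $\langle V,E,I\rangle$. Thus it may quantify over
vertices, edges, and sets of either. An $\MSO$-formula has variables only for
vertices and sets of vertices. It sees the edges through the atomic formula
$\edg(X)$, which states that $X$~is the vertex set of an edge. (If all edges
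have between $1$ and~$m$ vertices, one can equivalently use the $m$-ary relation
$\edg(\{x_1,\dots,x_m\})$.) \emph{Monadic parameters} are subsets of~$V$, and
\emph{$\GSO$-parameters} are subsets of~$V$ or of~$E$.

\begin{defi}
Let $\frakH = \langle V,E,I\rangle$ be a hypergraph.
\begin{enumerate}[(a)]
\item $\frakH$~has \emph{rank}~$m$ if $\abs{e} \leq m$ for all edges~$e$. It is
  \emph{$m$-uniform} if $\abs{e} = m$ for all edges~$e$.
\item $\frakH$~is \emph{$k$-sparse} if each finite set $X \subseteq V$ contains
  at most $k\cdot\abs{X}$ edges.
\item An \emph{orientation} is a function $f : E \to V$ such that $f(e) \in e$
  for all~$e$. It is \emph{bounded by~$k$} if $\abs{f^{-1}(v)} \leq k$ for
  all~$v$.
\end{enumerate}
\end{defi}

Taking $X = \emptyset$ we see that a $k$-sparse hypergraph has no empty edge. In
particular, it has no edges at all if $k$ or its rank is~$0$. When dealing with
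$k$-sparse hypergraphs of rank~$m$ we therefore assume that
$0 < k,m < \omega$.

We use the following two classical results.
\begin{itemize}
\item \emph{Hall's theorem}~\cite{Hall48}. Let $(A_i)_{i \in J}$ be a family of
  finite sets such that $\abs{\bigcup_{i \in J_0} A_i} \geq \abs{J_0}$ for every
  finite $J_0 \subseteq J$. Then there is an injective function~$\gamma$ on~$J$
  with $\gamma(i) \in A_i$ for all~$i$.
\item \emph{The de~Bruijn--Erd\H os theorem}~\cite{deBruijnErdos51}. Let
  $n < \omega$. A graph has a proper colouring with $n$~colours if each of its
  finite subgraphs has one.
\end{itemize}

\begin{lem}\label{Lem: names}
For every $k$-sparse hypergraph of rank~$m$ there is an injective function
$\gamma : E \to V \times [k]$ with $\gamma(e) \in e \times [k]$ for all~$e$.
Its first component is an orientation bounded by~$k$.
\end{lem}
\begin{proof}
If $F \subseteq E$ is finite, then so is $X := \bigcup F$, and
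$\abs{F} \leq k\cdot\abs{X} = \abs{\bigcup_{e \in F} (e \times [k])}$. Hence
Hall's theorem applies to the family $(e \times [k])_{e \in E}$.
\end{proof}

We do not try to define this orientation. It is enough to define, for each
vertex, a small set containing the edges assigned to it.

\begin{lem}\label{Lem: envelopes}
For all $k,m$, there is an $\MSO$-formula $\sigma(x,y;\bar Z)$ with the
following property. If a hypergraph~$\frakH$ of rank~$m$ has an orientation~$f$
bounded by~$k$, then there are monadic parameters~$\bar P$ such that the sets
$S(v) := \set{u}{\frakH \models \sigma(u,v;\bar P)}$ satisfy
\[
  \abs{S(v)} \leq (km)^2
  \quad\text{and}\quad
  e \subseteq S(f(e))\,,
  \qquad\text{for all } v \in V \text{ and } e \in E\,.
\]
\end{lem}
\begin{proof}
Let $n := (km)^2$ and put
\[
  N(v) := \{v\} \cup \bigcup f^{-1}(v)
  \qquad\text{and}\qquad
  N^2(v) := \bigcup_{u \in N(v)} N(u)\,.
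\]
Then $\abs{N(v)} \leq 1 + k(m-1) \leq km$, so $\abs{N^2(v)} \leq n$. Consider
the undirected graph on~$V$ joining each~$v$ to the other elements of~$N^2(v)$.
A subgraph with $l$~vertices, $0 < l < \omega$, has at most $nl$ edges, and thus
a vertex of degree at most~$2n$. By induction on~$l$, all finite subgraphs are
$(2n+1)$-colourable. Hence the whole graph has a proper colouring
$c : V \to [2n+1]$. Define
\[
  S(v) := \bigcup {\set{e \in E}{v \in e \text{ and } c[e] \subseteq c[N(v)]}}\,.
\]
The relation $u \in S(v)$ is $\MSO$-definable from the parameters
$\set{v}{c(v) = i}$ and $\set{v}{i \in c[N(v)]}$, for $i \leq 2n$. We have
$e \subseteq S(f(e))$ because $f(e) \in e \subseteq N(f(e))$.

It remains to check that $S(v) \subseteq N^2(v)$. Let $e$~be an edge with
$v \in e$ and $c[e] \subseteq c[N(v)]$, and let $w := f(e)$. Since $w \in e$,
some $w' \in N(v)$ has the same colour as~$w$. Since $v \in e \subseteq N(w)$,
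we have $w' \in N^2(w)$. As $c$~is proper, this forces $w' = w$. Hence
$w \in N(v)$ and $e \subseteq N(w) \subseteq N^2(v)$.
\end{proof}

\section{Two-coloured layers}
\label{Sect: layers}

\noindent
The sets $S(v)$ are small, but we cannot yet tell their elements apart. For this
we need to order the edges of an arbitrary hypergraph of bounded rank.

The idea is easiest to see for a graph. Remove a maximal connected bipartite
induced subgraph, colour it with two colours, and repeat until no vertex is
left. Call the removed sets layers. An edge whose ends have different colours
can be given any direction we like, since one bit on the edge tells us at which
colour it starts. We direct such edges towards the later layer, and both ways if
they lie inside a layer. Now let $\{u,v\}$ be an edge whose ends have the same
colour. They lie in different layers, say $u$~in the earlier one. By maximality,
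$v$~has neighbours of both colours in the layer of~$u$. Hence there is a directed
path from $u$ to~$v$, while there is none from $v$ to~$u$. This distinguishes
the two ends.

For hypergraphs we use the following notions.

\begin{defi}
Let $\frakH$~be a hypergraph and $X \subseteq V$.
\begin{enumerate}[(a)]
\item $X$~is \emph{connected} if any two of its vertices are linked by a finite
  sequence of vertices in which consecutive ones belong to a common edge
  $e \subseteq X$.
\item A colouring $X \to \{0,1\}$ is \emph{proper} if no edge $e \subseteq X$ is
  monochromatic.
\end{enumerate}
\end{defi}

\begin{lem}\label{Lem: layers}
Let $\frakH$~be $m$-uniform, where $2 \leq m < \omega$. There are a partition
$(X_\alpha)_{\alpha < \kappa}$ of~$V$, indexed by an ordinal, and a colouring
$c : V \to \{0,1\}$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Every \emph{layer}~$X_\alpha$ is connected, and $c$~is proper on it.
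\item Let $e$~be a monochromatic edge of colour~$i$, and let $X_\alpha$~be the
  first layer it meets. Then there is an edge~$e'$ such that
  $e' \cap X_\alpha$ is nonempty and has colour $1-i$ throughout, and
  $e' \setminus X_\alpha$ is a nonempty subset of~$e$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $X_\beta$~is defined for $\beta < \alpha$ and that
$U_\alpha := V \setminus \bigcup_{\beta < \alpha} X_\beta$ is nonempty. Consider
the proper colourings of nonempty connected subsets of~$U_\alpha$, ordered by
extension. There is at least one, since a singleton contains no edge. The union
of a nonempty chain of them is again one, since edges are finite. By Zorn's
Lemma there is a maximal one, $c_\alpha : X_\alpha \to \{0,1\}$. We continue
until $V$~is exhausted and set $c := \bigcup_\alpha c_\alpha$. Then (a)~holds.

For~(b), note that $e \subseteq U_\alpha$ by choice of~$\alpha$, and
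$e \not\subseteq X_\alpha$ by~(a). Thus $X_\alpha \cup e$ is a connected subset
of~$U_\alpha$ that is strictly larger than~$X_\alpha$. Extend~$c_\alpha$ to it
by giving all vertices of $e \setminus X_\alpha$ the colour $1-i$. By
maximality, some edge $e' \subseteq X_\alpha \cup e$ is monochromatic for this
extension. As $c_\alpha$~is proper, $e'$~meets $e \setminus X_\alpha$. Its
colour under the extension is therefore $1-i$. Finally, $e'$~meets~$X_\alpha$
because $\abs{e \setminus X_\alpha} < m = \abs{e'}$.
\end{proof}

We now use the layers to cut every edge in two.

\begin{lem}\label{Lem: splitting}
There is a $\GSO$-formula $\vartheta(x,z;Z,Z_0,Z_1)$ such that, for every
$m$-uniform hypergraph~$\frakH$ with $2 \leq m < \omega$, there are parameters
$C \subseteq V$ and $F_0,F_1 \subseteq E$ for which
\[
  s(e) := \set{v}{\frakH \models \vartheta(v,e;C,F_0,F_1)}
\]
is a nonempty proper subset of~$e$, for every edge~$e$.
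\end{lem}
\begin{proof}
Take the layers and the colouring~$c$ of Lemma~\ref{Lem: layers}, and let
$\lambda(v)$~be the index of the layer containing~$v$. The parameters are
$C := c^{-1}(0)$ and
\[
  F_i := \set{e \in E}{\lambda(u) \leq \lambda(v) \text{ for all } u,v \in e
          \text{ with } c(u) = i \text{ and } c(v) = 1-i}\,.
\]
Write $u \to v$ if $c(u) \neq c(v)$ and some edge in~$F_{c(u)}$ contains both
$u$ and~$v$. Let $\sqsubseteq$~be the reflexive and transitive closure of~$\to$.
It is definable from $C,F_0,F_1$, since $u \sqsubseteq v$ holds if and only if
every set that contains~$u$ and is closed under~$\to$ contains~$v$. It has two
properties:
\begin{enumerate}[(1)]
\item $u \sqsubseteq v$ implies $\lambda(u) \leq \lambda(v)$.
\item $\lambda(u) = \lambda(v)$ implies $u \sqsubseteq v$.
\end{enumerate}
The first holds by definition of~$F_i$. For the second, note that an edge inside
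a layer belongs to $F_0 \cap F_1$ and contains both colours. Hence each of its
vertices reaches every other one in at most two $\to$-steps. As layers are
connected, (2)~follows.

We let $\vartheta$~express the following definition.
\begin{itemize}
\item If $e$~contains both colours, $s(e) := e \cap C$.
\item Otherwise, $s(e)$~is the set of \emph{minimal} vertices of~$e$, that is,
  of those $v \in e$ for which there is no $u \in e$ with $u \sqsubseteq v$ and
  $v \not\sqsubseteq u$.
\end{itemize}
In the first case there is nothing to prove. In the second case $s(e)$~is
nonempty because $e$~is finite, so it remains to find a vertex of~$e$ that is
not minimal.

Let $i$, $\alpha$, and~$e'$ be as in Lemma~\ref{Lem: layers}\,(b). The vertices
of $e' \cap X_\alpha$ have colour $1-i$. The other vertices of~$e'$ belong to
$e \setminus X_\alpha$, so they have colour~$i$ and lie in later layers. Hence
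$e' \in F_{1-i}$. Choose $u \in e \cap X_\alpha$, $u' \in e' \cap X_\alpha$, and
$v \in e' \setminus X_\alpha \subseteq e$. Then $u \sqsubseteq u'$ by~(2), and
$u' \to v$, so $u \sqsubseteq v$. On the other hand, $v \not\sqsubseteq u$
by~(1). Thus $v \notin s(e)$.
\end{proof}

\begin{exa}
In the complete graph on an infinite cardinal~$\kappa$ we can take the layers to
be pairs $\{u_\alpha,v_\alpha\}$, for $\alpha < \kappa$, with $c(u_\alpha) = 0$
and $c(v_\alpha) = 1$. Then $u_\alpha \to v_\beta$ and $v_\alpha \to u_\beta$
hold exactly for $\alpha \leq \beta$. If $\alpha < \beta$, the edge
$\{u_\alpha,u_\beta\}$ is split by the path $u_\alpha \to v_\alpha \to u_\beta$.
It makes no difference whether $\beta$~is a successor or a limit.
\end{exa}

\begin{thm}\label{Thm: edge ordering}
For every $m < \omega$, there is a $\GSO$-formula $\varphi_m(x,y,z;\bar Z)$ such
that every hypergraph of rank~$m$ has $\GSO$-parameters~$\bar R$ for which
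$\varphi_m(x,y,e;\bar R)$ defines a linear order on~$e$, for each edge~$e$.
\end{thm}
\begin{proof}
We use induction on~$m$, the case $m \leq 1$ being trivial. Let
$\frakH = \langle V,E,I\rangle$ have rank $m \geq 2$. The edges with exactly
$m$~vertices form a definable $m$-uniform subhypergraph. For these edges define
$s(e)$ by Lemma~\ref{Lem: splitting}, and for all others let $s(e)$ consist of
all vertices of~$e$. Then
\[
  I_0 := \set{\langle v,e\rangle}{v \in s(e)}
  \qquad\text{and}\qquad
  I_1 := I \setminus I_0
\]
are definable in~$\frakH$ with three parameters, and the hypergraphs
$\langle V,E,I_0\rangle$ and $\langle V,E,I_1\rangle$ have rank $m-1$. Apply the
induction hypothesis to each of them, and replace the incidence relation
in~$\varphi_{m-1}$ by the definition of $I_0$ and~$I_1$, respectively. This
gives two formulae over~$\frakH$, one ordering every set $s(e)$ and one ordering
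every set $e \setminus s(e)$. The formula~$\varphi_m$ concatenates the two
orders.
\end{proof}

Selecting the least vertex of each edge we see, in particular, that every
hypergraph of finite rank without empty edges has a $\GSO$-definable
orientation. If the edges are indexed by vertices, $\MSO$ is enough.

\begin{cor}\label{Cor: enumeration}
For every $\MSO$-formula $\sigma(x,y;\bar Z)$ and every $n < \omega$, there are
$\MSO$-formulae $\eta_i(x,y;\bar Z,\bar Z')$, for $i < n$, with the following
property. Whenever all sets
$S(v) := \set{u}{\frakH \models \sigma(u,v;\bar P)}$ have at most $n$~elements,
there are monadic parameters~$\bar P'$ such that each
$\eta_i(x,y;\bar P,\bar P')$ defines a partial function $x = g_i(y)$, and
\[
  S(v) = \set{g_i(v)}{i < n \text{ and } g_i(v) \text{ is defined}}\,,
  \qquad\text{for all } v \in V\,.
\]
\end{cor}
\begin{proof}
Form the hypergraph of rank~$n$ with vertex set~$V$ that has, for each
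$v \in V$, one edge with vertex set~$S(v)$. Both of its sorts are copies of~$V$,
and its incidence relation is defined by~$\sigma$. Hence $\GSO$-formulae and
$\GSO$-parameters over it are $\MSO$-formulae and monadic parameters
over~$\frakH$. Theorem~\ref{Thm: edge ordering} thus provides an $\MSO$-formula
ordering every~$S(v)$. Let $g_i(v)$~be the element of~$S(v)$ with exactly
$i$~predecessors, if there is one.
\end{proof}

\section{GSO versus MSO}
\label{Sect: GSO and MSO}

\noindent
The incidence structure of a finite hypergraph can have more elements than there
are vertices. As in~\cite{Courcelle03}, an interpretation may therefore use a
fixed number of copies of~$V$. We need one copy for the vertices and $k$~copies
for the edges.

Given $\MSO$-formulae $\iota_j(x,y;\bar Z)$, for $j < k$, and monadic
parameters~$\bar P$, let $\frakH^{\bar P}$~be the following hypergraph. Its
vertex set is~$V$. Its edges are the pairs $\langle v,j\rangle \in V \times [k]$
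with $\frakH \models \exists x\,\iota_j(x,v;\bar P)$. A vertex~$u$ is incident
with $\langle v,j\rangle$ if $\frakH \models \iota_j(u,v;\bar P)$. The formulae
$\iota_j$ thus form an $\MSO$-interpretation that produces the incidence
structure of~$\frakH^{\bar P}$.

\begin{thm}[Courcelle~\cite{Courcelle03}, Blumensath~\cite{Blumensath10}]
\label{Thm: main}
For all $k,m < \omega$, there is an $\MSO$-interpretation with monadic
parameters that produces the incidence structure of every $k$-sparse hypergraph
of rank~$m$. More precisely, there are $\MSO$-formulae $\iota_j(x,y;\bar Z)$,
for $j < k$, such that every such hypergraph~$\frakH$, of any cardinality, has
monadic parameters~$\bar P$ and an isomorphism $\frakH \cong \frakH^{\bar P}$
that is the identity on~$V$.
\end{thm}
\begin{proof}
Let $\gamma : E \to V \times [k]$ be the injection of Lemma~\ref{Lem: names},
let $f$~be its first component, and let $n := (km)^2$.
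Lemma~\ref{Lem: envelopes} provides definable sets~$S(v)$ of size at most~$n$
with $e \subseteq S(f(e))$. Corollary~\ref{Cor: enumeration} provides definable
partial functions $g_0,\dots,g_{n-1}$ enumerating them. To the parameters used
so far we add the sets
\[
  P_{ij} := \set{v \in V}{\text{there is an edge } e \text{ with }
              \gamma(e) = \langle v,j\rangle \text{ and } g_i(v) \in e}\,,
\]
for $i < n$ and $j < k$, and we put
\[
  \iota_j(x,y) := \bigvee_{i < n} \bigl(y \in P_{ij} \land x = g_i(y)\bigr)\,.
\]
All formulae involved depend only on $k$ and~$m$.

If $\iota_j(u,v)$ holds, then $\langle v,j\rangle = \gamma(e)$ for an edge~$e$
containing~$u$. Conversely, suppose that $\langle v,j\rangle = \gamma(e)$ and
$u \in e$. Since $e \subseteq S(v)$, we have $u = g_i(v)$ for some~$i$. Then
$v \in P_{ij}$, so $\iota_j(u,v)$ holds. As $\gamma$~is injective and no edge is
empty, $\gamma$~is a bijection from~$E$ onto the edges of~$\frakH^{\bar P}$ that
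preserves and reflects incidence.
\end{proof}

\begin{cor}\label{Cor: collapse}
Let $k,m < \omega$, and let $\varphi(\bar x,\bar X,\bar Y)$ be a $\GSO$-formula
with vertex variables~$\bar x$, vertex set variables~$\bar X$, and edge set
variables~$\bar Y$.
\begin{enumerate}[\upshape(a)]
\item There is an $\MSO$-formula~$\psi$ such that, for every $k$-sparse
  hypergraph~$\frakH$ of rank~$m$ and every tuple~$\bar R$ of sets of edges,
  there is a tuple~$\bar Q$ of sets of vertices with
  \[
    \frakH \models \varphi(\bar a,\bar A,\bar R)
    \quad\text{iff}\quad
    \frakH \models \psi(\bar a,\bar A,\bar Q)\,,
    \qquad\text{for all } \bar a \text{ and } \bar A\,.
  \]
\item If $\bar Y$~is empty, there is an $\MSO$-formula $\psi(\bar x,\bar X)$
  without parameters that is equivalent to~$\varphi$ on all simple $k$-sparse
  hypergraphs of rank~$m$.
\end{enumerate}
\end{cor}
\begin{proof}
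(a) Represent a set~$R$ of edges of~$\frakH^{\bar P}$ by the $k$~sets
$R^j := \set{v}{\langle v,j\rangle \in R}$, and a single edge by the
representation of its singleton. In~$\varphi$, replace each variable~$Y$ for an
edge or a set of edges by $k$~set variables~$Y^j$, and restrict the
corresponding quantifiers to tuples that are such representations. This
restriction is expressible with the formulae~$\iota_j$. Equality and membership
of edges become componentwise equality and inclusion, and the incidence of~$x$
with~$Y$ becomes
$\bigvee_{j < k} \exists y\,(y \in Y^j \land \iota_j(x,y;\bar Z))$. For every
choice of~$\bar P$, the resulting $\MSO$-formula~$\varphi^*$ evaluates~$\varphi$
in~$\frakH^{\bar P}$. So we can take $\psi := \varphi^*$, and let $\bar Q$
consist of the representations of the images of~$\bar R$ under the isomorphism
of Theorem~\ref{Thm: main}, together with the parameters of that theorem.

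(b) There is an $\MSO$-formula $\chi(\bar Z)$ stating that
$\langle v,j\rangle \mapsto \set{u}{\iota_j(u,v;\bar Z)}$ is a bijection from
the edges of~$\frakH^{\bar Z}$ onto the sets satisfying~$\edg$. For
simple~$\frakH$, it holds of~$\bar P$ if and only if there is an isomorphism
$\frakH \cong \frakH^{\bar P}$ that is the identity on~$V$. By
Theorem~\ref{Thm: main} such parameters exist. Hence we can take
$\psi := \exists \bar Z\,(\chi \land \varphi^*)$.
\end{proof}

\begin{rem}
Simplicity is assumed in~(b) only because $\edg$ does not show the multiplicity
of an edge. Suppose that $\MSO$ is given access to multiplicities, for instance
through first-order variables for edges. A set of vertices is the vertex set of
at most $km$~edges, so $\chi$~can then state that each set occurs equally often
as an edge of~$\frakH$ and of~$\frakH^{\bar Z}$. With this change (b)~holds for
all $k$-sparse hypergraphs of rank~$m$. In either setting, adding~$\chi$ as a
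precondition gives an interpretation \emph{all} of whose outputs are isomorphic
to the incidence structure of the input.
\end{rem}

\section{Conclusion}

\noindent
We have derived the collapse of $\GSO$ to $\MSO$ on sparse hypergraphs from two
independent facts. The edges of a sparse hypergraph are covered by small
definable sets indexed by vertices, and the edges of any hypergraph of bounded
rank can be ordered in~$\GSO$. The second fact, formerly obtained from
depth-first spanning trees, comes down to one recolouring step in a maximal
connected $2$-coloured set.

We have made no attempt to save parameters. For $m \geq 1$, the induction in
Theorem~\ref{Thm: edge ordering} uses $3(2^{m-1}-1)$ of them.

\begin{prob}
How many parameters are necessary to order the edges of all hypergraphs of
rank~$m$ by a single $\GSO$-formula?
\end{prob}

\end{document}
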